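# A short proof of model completeness for addition and Frobenius in rings of rational functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chompitaki, Kamarianakis and Pheidas proved that, for $F$ algebraic over $\mathbb F_p$, the theory of addition and the Frobenius map in $F[z,S^{-1}]$ is effectively model complete relative to $F$, and that its sentences translate effectively into sentences about $F$. We give a short, self-contained proof. One contraction argument replaces both main algebraic parts of their proof. It works uniformly for all perfect fields $F$.

## 1. The theorem and its history

Let $F$ be a field of characteristic $p>0$, let $D=\mathbb F_p[z]$, and let $R=F[z,S^{-1}]$ for a finite set $S\subset D\setminus\{0\}$. Put $\mathcal L_p=\{+,\ x\mapsto x^p,\ 0,\ 1\}$. The language $\mathcal L$, called $\mathcal L_p(z)^e$ in [CKP1], extends $\mathcal L_p$ by the function $x\mapsto zx$, the predicate "$\in F$", and a predicate $P_\sigma$ for each $\mathcal L_p$-formula $\sigma$. In $R$, the formula $P_\sigma(a)$ means that the tuple $a$ lies in $F$ and $F\models\sigma(a)$.

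**Theorem.** *Let $F$ be perfect.*

1. *From any $\mathcal L$-formula one can compute an existential $\mathcal L$-formula equivalent to it in $R$. That is, the $\mathcal L$-theory of $R$ is effectively model complete.*
2. *From any $\mathcal L$-sentence one can compute an $\mathcal L_p$-sentence $\sigma$ such that the given sentence is equivalent in $R$ to $P_\sigma$.*

*Both algorithms depend only on $p$ and $S$, not on $F$.*

In particular, if the $\mathcal L_p$-theory of $F$ is decidable, so is the $\mathcal L$-theory of $R$.

### Previous results

Pheidas and Zahidi [PZ] proved model completeness for $S=\emptyset$ and $F$ perfect. Chompitaki, Kamarianakis and Pheidas [CKP1, Theorem 1.1] proved both parts when $F$ is algebraic over $\mathbb F_p$ and the members of $S$ are irreducible over $F$. They note that their method does not cover general perfect fields. Their later paper [CKP2] proves part 2 for $F[z]$ with $F$ algebraic. Rohwer [Ro] and Onay [O] obtained related results for $\mathbb F_p((z))$. I know of no proof for $S\neq\emptyset$ other than that of [CKP1].

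That proof follows the strategy of [PZ]. It merges a system of equations into one additive polynomial of high degree, brings the polynomial to a "strongly normalized" form, and completes it to a "$p$-basic" one. It then needs two substantial results:

- a height bound for preimages, proved with Hasse derivatives and the García–Voloch Wronskian criterion;
- near-surjectivity of $p$-basic polynomials, proved one pole at a time using partial fractions, the algebraicity of $F$, and a lemma of [PZ] at infinity.

### What is new

We keep the system as a system and lower its degree to $p$. Then we take its $p$-th root. After a pivoting step, a suitable combination of Cartier operators turns the system into
$$dx+(\text{a contraction applied to }x),\qquad 0\ne d\in D .$$
Such a map is bijective up to a bounded error (Lemma 2). So, whether or not the system is solvable, we can existentially specify a point $w$ such that all solutions lie within a bounded distance of $w$. Quantifying over that neighbourhood amounts to quantifying over $F$.

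The proof uses only linear algebra and division with remainder, and it relies on no result from the papers cited. It also removes the hypotheses that $F$ is algebraic and that the members of $S$ are irreducible.

Several ingredients have precedents. That Cartier operators contract degrees is familiar from proofs of Christol's theorem and from Anderson [A]; see [BS, §9.2]. These operators appear in the model theory of modules as "$\lambda$-functions" [DDP, O]. Step 2 below is a degree-$p$ matrix version of a substitution used in [DK, PZ, CKP1]. The use of division with remainder in Steps 1 and 4 follows [CKP1].

## 2. Preliminaries

Let $e$ be the product of the distinct monic irreducible factors in $D$ of the members of $S$, with $e=1$ if there are none. Then $R=F[z,1/e]$, and $e$ has only simple roots.

**Variables and terms.** The letters $\alpha,\beta,\gamma$ denote tuples of *$F$-variables*: $\exists\alpha\,(\dots)$ abbreviates $\exists\alpha\,(\alpha\in F\wedge\dots)$. For $\beta=(\beta_0,\dots,\beta_{l-1})$, write
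$$[\beta]=\beta_0+\beta_1z+\dots+\beta_{l-1}z^{l-1}.$$

As functions on $R$, the terms of $\mathcal L$ are exactly the expressions $a+\sum_{i,k}a_{ik}x_i^{p^k}$ with $a,a_{ik}\in D$. So every term $g(x,y)$ splits as $g_1(x)+g_2(y)$ with $g_2(0)=0$. Collecting powers of $z$, a term in $F$-variables alone can be written $[h(\alpha)]$, where $h$ is a tuple of $\mathcal L_p$-terms.

**Size.** For $x\in F(z)$, let $\|x\|$ be the largest order of a pole of $x$ on $\overline F\cup\{\infty\}$, with $\|x\|=0$ for $x\in F$. For a vector or matrix, take the maximum over the entries. Then
$$\|x+y\|\le\max(\|x\|,\|y\|),\qquad \|xy\|\le\|x\|+\|y\|,$$
and $\|1/d\|\le\|d\|=\deg d$ for every nonzero polynomial $d$.

**Lemma 1.** *Let $x\in R$.*

(a) *If $0\neq d\in D$, then $x=dy+[\beta]$ for some $y\in R$ and $\beta\in F^{\deg d}$. If $d$ is coprime to $e$, then $y$ and $\beta$ are unique.*

(b) *For an integer $N\ge0$, we have $\|x\|\le N$ if and only if $e^Nx=[\beta]$ for some $\beta\in F^{N(1+\deg e)+1}$.*

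(c) *There are unique $\lambda_0(x),\dots,\lambda_{p-1}(x)\in R$ with $x=\sum_{i<p}z^i\lambda_i(x)^p$. They satisfy $\|\lambda_i(x)\|\le\|x\|/p+1$.*

*Proof.* (a) The image $V$ of $F[z]$ in $R/dR$ is spanned over $F$ by the $z^i$ with $i<\deg d$. Multiplication by the unit $e$ is injective on $V$, hence bijective. So $e^{-1}V=V$, and therefore $V=R/dR$. For uniqueness, suppose $dy+[\beta]=0$. Then $d$ divides some $e^k[\beta]$ in $F[z]$, hence divides $[\beta]$. So $\beta=0$ and $y=0$.

(b) The finite poles of $x$ have order at most $N$ exactly when $e^Nx$ is a polynomial. The condition at $\infty$ then says that this polynomial has degree at most $N+N\deg e$.

(c) Let $k=\lceil\|x\|/p\rceil$ and write $x=e^{-pk}[\beta]$ by (b). Since $F$ is perfect, we can take
$$\lambda_i(x)=e^{-k}\sum_j\beta_{pj+i}^{1/p}\,z^j .$$
This has size at most $k$ by (b). Uniqueness holds because nonzero elements $z^iy_i^p$, for $0\le i<p$, have distinct orders at $z=0$. ∎

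The $\lambda_i$ are the *Cartier operators*. By uniqueness they are additive and satisfy $\lambda_i(bx^p)=\lambda_i(b)\,x$. On $D$ they are given by $\lambda_i(\sum_j a_jz^j)=\sum_j a_{pj+i}z^j$.

For a vector or matrix $X$, let $\Lambda(X)$ be the result of applying $\lambda_0,\dots,\lambda_{p-1}$ entrywise and stacking the $p$ outcomes vertically. Write $x^{(p)}=(x_1^p,\dots,x_n^p)$. If $B$ is an $m\times n$ matrix over $D$, then $\Lambda(B)$ is a $pm\times n$ matrix over $D$, and
$$\Lambda\bigl(Bx^{(p)}\bigr)=\Lambda(B)\,x\qquad(x\in R^n).\tag{1}$$
Ranks of matrices are taken over $\mathbb F_p(z)$.

## 3. The contraction lemma

The model case is $f(x)=x^p-x$. This map is far from surjective, but $\lambda_0(f(x))=x-\lambda_0(x)$ is the identity minus a contraction.

**Lemma 2.** *Let $f(x)=Bx^{(p)}+Ax$, where $A,B$ are $m\times n$ matrices over $D$ and $\Lambda(B)$ has rank $n$. One can compute a matrix $C$ over $D$ and an integer $c>\|C\|$ such that the additive map $T:R^m\to R^n$, $T(v)=C\Lambda(v)$, has the following properties.*

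(i) *For every $x\in R^n$, we have $\|x\|\le\|T(f(x))\|+4c$.*

(ii) *For every $v\in R^m$, there is $w\in R^n$ with $\|T(v-f(w))\|\le 3c$.*

*Proof.* Clear denominators in a left inverse of $\Lambda(B)$ to get $C\Lambda(B)=dI$ with $0\ne d\in D$. Put $c=\|A\|+\|C\|+\deg d+1$. By (1) and Lemma 1(c),
$$T(f(x))=dx+T(Ax),\qquad \|T(Ax)\|\le\tfrac12\|x\|+c.\tag{2}$$

(i) By (2),
$$\|x\|\le\|dx\|+c\le\max\bigl(\|T(f(x))\|,\ \tfrac12\|x\|+c\bigr)+c .$$
So either $\|x\|\le\|T(f(x))\|+c$ or $\|x\|\le4c$.

(ii) Choose $w$ so that $r=T(v-f(w))$ has least size, and suppose $\|r\|>3c$. By Lemma 1(a), write $r=dy+r'$ with $y\in R^n$ and $\|r'\|\le c$. Then $\|y\|\le\|r\|+c$. By (2),
$$T(v-f(w+y))=r'-T(Ay),$$
which has size at most $\frac12(\|r\|+3c)<\|r\|$. This contradicts the choice of $w$. ∎

## 4. Proof of the theorem

Call a formula $\varphi(u)$ *standard* if it has the form
$$\exists\alpha\,\exists x_1\dots\exists x_n\ \Bigl[\,Bx^{(p)}+Ax=s(\alpha)+t(u)\ \wedge\ \bigwedge_l g_l(x,\alpha,u)\ne0\ \wedge\ P_\sigma(\alpha)\Bigr].\tag{3}$$
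Here $A,B$ are matrices over $D$, the $g_l$ are terms, and $s,t$ are tuples of terms with $t(0)=0$.

### Step 1. Every existential formula is equivalent to a disjunction of standard formulas

Push negations down to the atoms, and regard "$\in F$" as one of the $P_\sigma$. For a tuple of terms $g$, apply the following equivalences in order:
$$\begin{aligned}
\neg P_\sigma(g)&\iff P_{\neg\sigma}(g)\vee\textstyle\bigvee_i g_i\notin F,\\
g_i\notin F&\iff\exists y\,\exists\beta\ \bigl(g_i=(1+ze)y+[\beta]\ \wedge\ g_i\ne\beta_0\bigr),\\
P_\sigma(g)&\iff\exists\alpha\ \bigl(g=\alpha\wedge P_\sigma(\alpha)\bigr).
\end{aligned}$$
In the second line $\beta$ has length $1+\deg e$. That line holds by Lemma 1(a), since uniqueness forces $\beta_0=g_i$ when $g_i\in F$.

Now pull out the quantifiers, pass to disjunctive normal form, and merge the predicates in each disjunct into one. Finally, name the powers $x_i^{p^k}$ by new quantified variables $x_{i,k}$, with $x_{i,0}=x_i$, and add the equations $x_{i,k+1}=x_{i,k}^p$. The old equations are linear in these variables, so each disjunct takes the form (3).

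### Step 2. In (3) we may assume that $\Lambda(B)$ has rank $n$

Suppose $\Lambda(B)b=0$ with $0\ne b\in D^n$. By (1), $Bb^{(p)}=0$. Choose $j$ with $b_j\ne0$. If $Ab\ne0$, choose it so that column $j$ of $A$ is also nonzero. By Lemma 1(a), every $x\in R^n$ can be written as
$$x_j=b_jy+[\beta],\qquad x_i=b_iy+x_i'\quad(i\ne j),$$
with $\beta$ of length $\deg b_j$. Substitute this in (3), and quantify over $y,x',\beta$ instead of $x$. Move the terms in $\beta$ to the right side of the system, where they become part of $s$. The left side is then
$$B'x'^{(p)}+A'x'+(Ab)\,y,$$
where $A',B'$ are $A,B$ with column $j$ deleted. There are two cases.

- **$Ab=0$.** Then $y$ occurs only in inequations. Each of these reads $h(y)\ne g$, where $h\in D[y]$, $h(0)=0$, and $g$ does not involve $y$. If $h\ne0$, the inequation excludes only finitely many $y$, whatever the values of the other variables. As $R$ is infinite, we may delete all such inequations and then delete $y$.
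- **$Ab\ne0$.** Substitute $y=\sum_{i<p}z^iy_i^p$, as Lemma 1(c) allows. The $p$ new variables occur in the system only through their $p$-th powers, so their columns in the new matrix $A$ are zero.

In both cases we obtain an equivalent standard formula. Let $a$ be the number of nonzero columns of $A$. In the first case $n$ drops by $1$ and $a$ does not grow. In the second, $n$ grows by $p-1$ and $a$ drops by $1$. So $n+pa$ decreases, and after finitely many repetitions $\Lambda(B)$ has rank $n$, possibly with $n=0$.

### Step 3. Replacing the quantifiers over $R$ by quantifiers over $F$

Let $\varphi(u)$ be standard, with $\Lambda(B)$ of rank $n$. We construct an existential formula $\theta(u,w)$, and a standard formula $\psi(u,w)$ whose quantifiers all range over $F$, such that
$$R\models\forall u\,\exists w\ \theta(u,w),\qquad R\models\forall u\,\forall w\ \bigl(\theta(u,w)\to(\varphi(u)\leftrightarrow\psi(u,w))\bigr).\tag{4}$$

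If $n=0$, take $\theta$ true and $\psi=\varphi$. Otherwise take $f,T,c$ from Lemma 2, and let $\theta(u,w)$ say
$$\|T(t(u)-f(w))\|\le3c .$$
This is existential: the graph of $\Lambda$ is defined by equations (Lemma 1(c)), and a bound on size is existential (Lemma 1(b)). Lemma 2(ii) gives the first half of (4).

Suppose that $\theta(u,w)$ holds and that $f(x)=s(\alpha)+t(u)$. Then
$$T(f(x-w))=T(s(\alpha))+T(t(u)-f(w)).$$
Let $k\geq 0$ bound the degrees in $z$ of the coefficients of $s$. Then $\|s(\alpha)\|\le k$, so $\|T(s(\alpha))\|\le k+c$. Lemma 2(i) now gives
$$\|x-w\|\le N:=k+7c .$$
By Lemma 1(b), every solution therefore has the form $x_i=w_i+e^{-N}[\beta^i]$, where each $\beta^i$ is a tuple in $F$ of length $N(1+\deg e)+1$.

To obtain $\psi$, make this substitution in (3), replace $\exists x_i$ by $\exists\beta^i$, and multiply each equation and inequation by a power of $e$ to clear denominators. This proves (4).

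### Step 4. Absorbing the quantifiers over $F$

Separate the variables in $\psi$, and write $\alpha$ for all its quantified variables. Then $\psi$ says that some $\alpha$ satisfies $P_\sigma(\alpha)$ and finitely many conditions, each of the form
$$s_j(\alpha)=t_j(u,w)\qquad\text{or}\qquad s_j(\alpha)\ne t_j(u,w).$$
Let $q=1+z^\ell e$, where $\ell\ge1$ exceeds the degree in $z$ of every $s_j$. Then $q$ is coprime to $e$, and $s_j(\alpha)=[h_j(\alpha)]$ for a tuple $h_j$ of $\mathcal L_p$-terms of length $\deg q$. Let $\eta(u,w,y,\gamma)$ be the formula
$$\bigwedge_j\ t_j(u,w)=qy_j+[\gamma^j],$$
where each $\gamma^j$ has length $\deg q$. By Lemma 1(a), for all $u,w$ some $y,\gamma$ satisfy $\eta$. By uniqueness, whenever $\eta$ holds,
$$s_j(\alpha)=t_j(u,w)\iff y_j=0\ \wedge\ h_j(\alpha)=\gamma^j .$$
So, once the set $J=\{j:y_j=0\}$ is fixed, $\psi$ becomes an $\mathcal L_p$-formula $\tau_J(\gamma)$ evaluated in $F$. Under $\eta$, therefore, $\psi$ is equivalent to the quantifier-free formula
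$$\chi(y,\gamma):\quad\bigvee_J\Bigl(\bigwedge_{j\in J}y_j=0\ \wedge\ \bigwedge_{j\notin J}y_j\ne0\ \wedge\ P_{\tau_J}(\gamma)\Bigr).$$

### Conclusion

*Part 1.* By (4) and Step 4,
$$\neg\varphi(u)\iff\exists w\,\exists y\,\exists\gamma\ (\theta\wedge\eta\wedge\neg\chi),$$
and the right side is existential. With Steps 1 and 2, this shows that the negation of any existential formula is equivalent to an existential formula with no new free variables. Existential formulas are also closed under $\wedge$ and $\exists$, so part 1 follows by induction on formulas.

*Part 2.* By part 1 and Steps 1 and 2, a sentence is equivalent to a disjunction of standard sentences in which $\Lambda(B)$ has rank $n$. In each of these the tuple $u$ is empty, so $t=0$ and $w=0$ satisfies $\theta$. By (4), the disjunct is equivalent to $\psi(0)$, which contains only $F$-variables. Comparing coefficients of powers of $z$ turns $\psi(0)$ into an $\mathcal L_p$-sentence about $F$. Take $\sigma$ to be the disjunction of these sentences.

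Every construction above is a manipulation of formulas or a computation in linear algebra over $\mathbb F_p(z)$, and none depends on $F$. The element $w$ in Lemma 2(ii) is never computed; only its existence is used. So both procedures are effective and uniform in $F$. ∎

## 5. Comparison with the earlier proof

| In [CKP1] | Here |
|---|---|
| Three-stage strong normalization in arbitrary degree $p^s$ (Lemma 2.1, partly referred to [PZ]) | One pivot rule in degree $p$ (Step 2) |
| Completion to a $p$-basic polynomial (Lemma 2.2, from [PZ]) | Not needed |
| Near-surjectivity by partial fractions, for algebraic $F$, using [PZ] at infinity (Lemma 2.4) | One division with remainder, at all poles at once (Lemma 2(ii)) |
| Height bound by Hasse derivatives and Wronskians (Section 3) | One inequality (Lemma 2(i)) |
| Two logical reductions, for images and for inequations (Propositions 4.1 and 4.2) | One substitution (Step 3) |
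| Removal of quantifiers over $F$ (Proposition 4.3) | The same idea (Step 4) |

The finiteness of $S$ is used in Lemma 1(b), which says that the elements of bounded size form a finite-dimensional space over $F$. Nothing is claimed here about the field $F(z)$.
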